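\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\mz}{\mathbb Z}
\newcommand{\mq}{\mathbb Q}
\newcommand{\ma}{\mathbb A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{mytheo}{Theorem}[section]
\newtheorem{myprop}[mytheo]{Proposition}
\newtheorem{mylemma}[mytheo]{Lemma}
\numberwithin{equation}{section}

\title[A square-root bound for Mordell's equations]{A square-root bound for the number of solutions to Mordell's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\subsection{Statement and main results}
For each nonzero integer $b$, Mordell's equation
\begin{equation}\label{eq:Mordell}
 y^2=x^3+b
\end{equation}
has finitely many integer solutions. Hall's conjecture \cite{Hall}, in its usual form, predicts that they satisfy $|x|\ll |b|^{2+\eps}$. We study the number of solutions of a given size as $b$ varies. For $X\ge1$ and $N\gg X^{1/2}$, put $M=N^{2/3}$ and
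\[
 T(N,X)=\#\{(x,y)\in\mz^2: N\le y\le 2N,\ |y^2-x^3|\le X\}.
\]
Young \cite[Theorem 1.1]{Young} proved that
\begin{equation}\label{eq:Young}
 T(N,X)\ll \frac{XM}{N}+N^{1/3+\eps}.
\end{equation}
The first term is the size of the area of the region. The second is needed because of the points $(j^2,j^3)$, but these have $b=0$. The number of solutions on Mordell curves is
\[
 T^*(N,X)=T(N,X)-T(N,0),
\]
which should be much smaller than $N^{1/3}$ when $N$ is larger than $X^{3/2}$.

\begin{mytheo}\label{thm:main}
For $X\ge1$, $N\gg X^{1/2}$ and $M^3=N^2$, we have
\begin{equation}\label{eq:main}
 T^*(N,X)\ll \frac{XM}{N}+\big(X^{1/2}+(XM)^{1/6}\big)N^{\eps}.
\end{equation}
In particular, $T^*(N,X)\ll X^{1/2+\eps}$ for $X^{3/2}\le N\le X^3$.
\end{mytheo}

Hall's conjecture says that there are no solutions with $N\gg X^{3+\eps}$. So we obtain the exponent $1/2$ up to the end of the range in which solutions are expected to exist. At that end, \eqref{eq:Young} gives the exponent $1$, and the best previous exponent is $2/3$, due to Chan and Koymans \cite{CK}. For example, the number of positive $x\le M$ for which $0<|y^2-x^3|\le x^{1/2}$ is soluble is $O(M^{1/4+\eps})$.

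Young deduced \eqref{eq:Young} from a formula for the smoothed count
\[
 T_S(N,X)=\sum_{x,y\in\mz}w_1\Big(\frac xM\Big)w_2\Big(\frac NX(y-x^{3/2})\Big),
\]
where $w_1$ and $w_2$ are fixed smooth functions with compact support in $(0,\infty)$ and $\mathbb R$ respectively. His error term is $O(N^{1/3+\eps}+X^{1/2}N^\eps)$. We replace the first part of it by a main term.

\begin{mytheo}\label{thm:smooth}
For $X^{1/2}\ll N\le X^3$, we have
\[
 T_S(N,X)=\frac{XM}{N}\widehat{w_1}(0)\widehat{w_2}(0)+N^{1/3}w_2(0)\int_0^\infty w_1(u^2)\,du+O(X^{1/2+\eps}).
\]
The statement becomes false if $1/2$ is replaced in the error term by any smaller number.
\end{mytheo}

The original motivation for this problem is to count elliptic curves by discriminant. Let $D_\pm(X;U)$ be the number of isomorphism classes of elliptic curves over $\mq$ whose minimal model has $0<\pm\Delta\le X$ and $c_4\le U$. Let $A_\pm$ be the area of the region $0<\pm(x^3-y^2)\le1$.

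\begin{mytheo}\label{thm:count}
Let $U\ge X\ge1$ and $E=(X^{1/2}+(XU)^{1/6})U^\eps$. Then
\begin{align}
 \#\{(x,y)\in\mz^2: 0<\pm(x^3-y^2)\le X,\ x\le U\}&=A_\pm X^{5/6}+O(E),\label{eq:points}\\
 D_\pm(X;U)&=\frac{A_\pm}{4\sqrt3\,\zeta(10)}X^{5/6}+O(E).\label{eq:curves}
\end{align}
If Hall's conjecture holds, then both formulas hold with no restriction on $x$ or $c_4$, and with error term $O(X^{1/2+\eps})$.
\end{mytheo}

The main term in \eqref{eq:curves} is the one predicted by Brumer and McGuinness \cite{BM}.

\subsection{Comparison with previous work}
General results on lattice points near a curve give \eqref{eq:Young} with $4/9$ in place of $1/3$; see Huxley \cite{Huxley}. Elkies \cite[Section 4.2]{Elkies} obtained the exponent $1/3$ for $X\ll M$ by lattice reduction, and Young obtained it in general by exponential sums.

Chan and Koymans \cite[Theorem 1.2]{CK} recently proved that
\[
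 T^*(N,X)\ll (X^{2/3}+X^{1/6}M^{1/4})N^\eps\qquad (M\ge X^{2/3}),
\]
which is better than \eqref{eq:Young} for $M>X^{4/3}$. They shift Mordell's quartic form by a convergent of $\sqrt x$ and count solutions of the resulting congruences. They deduce an asymptotic formula for $D_\pm(X;U)$ when $U\le X^{8/3-\eps}$, and the error term $O(X^{2/3+\eps})$ under Hall's conjecture. Theorem \ref{thm:main} saves a power over both their bound and Young's whenever $M\ge X^{1+\eps}$, and \eqref{eq:curves} is an asymptotic formula for $U\le X^{4-\eps}$.

The total number of solutions to \eqref{eq:Mordell} with $0<|b|\le X$ is known to be $O(X^{1+\eps})$; see \cite{FNT} and \cite[Section 1.1]{Young}. Theorem \ref{thm:main} improves on this for $N\le X^{15/2-\eps}$. The corresponding exponents in \cite{Young} and \cite{CK} are $3$ and $5$.

\subsection{Discussion of the method of proof}
We attach to each solution a third coordinate $t=\lceil\sqrt x\,\rceil$, and sort the points $(t,x,y)$ according to a short interval $J$ containing $t-\sqrt x$. We then apply the determinant method of Bombieri and Pila \cite{BP} and Heath-Brown \cite{HB2} in three dimensions. The auxiliary polynomials are built from the $t$-derivatives of two Klein forms, the quartic used in \cite{CK} and the octahedral sextic. For the Diophantine use of Klein forms see Edwards \cite{Edwards}, and for the threefolds they define see Mukai and Umemura \cite{MU}. In both cases the determinant is bounded by a power of $X^{1/2}|J|$. So the points with $|J|$ slightly less than $X^{-1/2}$ lie on a surface of bounded degree.

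The difficulty is that such a surface, or a curve on it, may contain many points. It is known from the work of Heath-Brown and Salberger \cite{Salberger} that this step is often the hard one, and here we can afford no loss. Rather than bound each curve separately, we place many curves in one determinant, using a separate congruence on each. This shows that all the curves with many more than $X^{1/2}|J|$ points lie on a single surface of bounded degree. An induction over the length of $J$ then gives the theorem. Lines and parabolas escape this argument, and we count the solutions on them directly.

\section{Proof of Theorem \ref{thm:main}}
\subsection{Setup}
Put $R=N^{1/3}=M^{1/2}$. If $X\ge R^2$, then \eqref{eq:main} follows from \eqref{eq:Young}. If $X\le R^{2/5}$, it follows from the bound $O(X^{1+\eps})$ quoted above. We therefore assume that $R$ is large and
\begin{equation}\label{eq:range}
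 R^{2/5}\le X\le R^2 .
\end{equation}
Fix a small $\eps>0$. Implied constants, and quantities called \emph{bounded}, may depend on $\eps$ and on the degrees involved, but not on $R$, $X$ or the coefficients of any polynomial. We write $A\lesssim B$ if $A\ll R^{C\eps}B$ with an absolute constant $C$.

A \emph{solution} is a pair $(x,y)$ counted by $T^*(N,X)$. Let $\cS_0$ be the set of triples $(t,x,y)$ where $(x,y)$ is a solution and $t=\lceil\sqrt x\,\rceil$. We must show that
\begin{equation}\label{eq:goal}
 |\cS_0|\lesssim X^{1/2}+X^{1/6}R^{1/3}.
\end{equation}
We use the coordinates
\begin{equation}\label{eq:coords}
 t=\tau+\sigma,\qquad x=\tau^2,\qquad y=\tau^3+\eta .
\end{equation}
On $\cS_0$ we have $R/2\le\tau\le2R$, $0\le\sigma<1$ and $|\eta|\le X/R^3$.

Choose powers of two $1\ge\delta_6>\delta_4>\delta_*$ with
\[
 \delta_6\asymp (X/R^2)^{1/4},\qquad \delta_4\asymp X^{1/3}/R,\qquad \delta_*\asymp 1/R,
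\]
and with $R\delta_*$ smaller than a suitable absolute constant. Extend these to a decreasing sequence of boundedly many powers of two, from $\delta_6$ to $\delta_*$, with consecutive ratios at most $R^\eps$. A \emph{cell} is a dyadic subinterval $J$ of $[0,1)$ whose length $|J|$ belongs to this sequence. To a cell we attach the parameters
\[
 (k,\kappa,g)=\begin{cases}(4,2,2)&\text{if }|J|\le\delta_4,\\ (6,3,5)&\text{if }|J|>\delta_4.\end{cases}
\]
For a polynomial $P(t,x,y)$, let $\|P\|_J$ be the supremum of $|P|$ on the box
\[
 |\tau|\le2R,\qquad \sigma\in J,\qquad |\eta|\le X/R^3 .
\]
Rescaling the box to a cube gives two facts about polynomials of bounded degree. First, $\|PQ\|_J\asymp\|P\|_J\|Q\|_J$. Second, if $\sigma_0\in J$ and $P$ is expanded in monomials in $\tau,\sigma-\sigma_0,\eta$, then $\|P\|_J$ is comparable to the largest supremum of a single term.

\subsection{The auxiliary polynomials}
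Define
\[
 \Phi_6=t^6-15xt^4+40yt^3-45x^2t^2+24xyt+27x^3-32y^2,\qquad \Phi_{j-1}=\frac1j\frac{\partial\Phi_j}{\partial t}.
\]
Thus $\Phi_0=1$, $\Phi_1=t$, $\Phi_2=t^2-x$, $\Phi_3=t^3-3xt+2y$, and $\Phi_4=t^4-6xt^2+8yt-3x^2$. These polynomials generate $\mq[t,x,y]$ and satisfy
\begin{equation}\label{eq:relations}
\begin{gathered}
 3\Phi_2^2=4\Phi_1\Phi_3-\Phi_0\Phi_4,\qquad
 2\Phi_2\Phi_3=3\Phi_1\Phi_4-\Phi_0\Phi_5,\qquad
 8\Phi_3^2=9\Phi_2\Phi_4-\Phi_0\Phi_6,\\
 \Phi_1\Phi_6=3\Phi_2\Phi_5-2\Phi_3\Phi_4,\qquad
 \Phi_2\Phi_6=4\Phi_3\Phi_5-3\Phi_4^2 .
\end{gathered}
\end{equation}
It suffices to check these at $t=0$, since the $t$-derivative of the first is trivial and that of each other one is a multiple of its predecessor. In the coordinates \eqref{eq:coords},
\begin{equation}\label{eq:expand}
 \Phi_j=\sigma^j+j\tau\sigma^{j-1}+\eta e_j\qquad(1\le j\le 6),
\end{equation}
where
\[
 e_1=e_2=0,\quad e_3=2,\quad e_4=8t,\quad e_5=20t^2+4\tau^2,\quad e_6=8\sigma(5t^2+5t\tau+8\tau^2)-32\eta.
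\]

Let $k=4$ or $6$. Let $V(D)=V_k(D)$ be the $\mq$-span of the monomials of degree $D$ in $\Phi_0,\dots,\Phi_k$, and let $h(D)$ be its dimension. Call a monomial \emph{standard} if it belongs to one of the following $g$ families.
\begin{itemize}
\item For $k=4$: one of $1,\Phi_2$ times a monomial in $\Phi_0,\Phi_1,\Phi_3,\Phi_4$.
\item For $k=6$: one of $1,\Phi_2,\Phi_3$ times a monomial in $\Phi_0,\Phi_1,\Phi_4,\Phi_5$, or one of $\Phi_6,\Phi_3\Phi_6$ times a monomial in $\Phi_0,\Phi_4,\Phi_5,\Phi_6$.
\end{itemize}
Given $P\neq0$, substitute \eqref{eq:coords}, and put $\eta=\xi$ if $k=4$ and $\eta=\xi/\tau$ if $k=6$. Let $d(P)=d_k(P)$ be the degree of the result in $\tau$, and let $P^\infty(\sigma,\xi)$ be its leading coefficient. Clearly $d(PQ)=d(P)+d(Q)$.

\begin{mylemma}\label{lem:basis}
The standard monomials of degree $D$ form a basis of $V(D)$, so that $h(D)=gD^3/6+O(D^2)$ is a polynomial in $D$ for large $D$. A nonzero $P\in\mq[t,x,y]$ lies in $V(D)$ if and only if $d(P)\le D$.
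\end{mylemma}
\begin{proof}
The standard monomials are those divisible by none of the left sides of \eqref{eq:relations}, where for $k=4$ we use only the first relation. Give $\Phi_0,\dots,\Phi_6$ the weights $0,2,3,3,2,2,4$. Each left side is heavier than the monomials on its right, so the standard monomials span.

We have $d(\Phi_j)=1$ for $1\le j\le k$. For $k=4$ the coefficients $\Phi_j^\infty$ are $1,2\sigma,3\sigma^2,\xi'$, where $\xi'=4\sigma^3+8\xi$. For $k=6$ they are
\begin{equation}\label{eq:leading}
 1,\quad 2\sigma,\quad 3\sigma^2,\quad 4\sigma^3,\quad \xi'=5\sigma^4+24\xi,\quad 6\sigma(\sigma^4+24\xi)=6\sigma\xi'-24\sigma^5 .
\end{equation}
Let $P$ be a standard monomial of degree $D$ not involving $\Phi_0$. Write $P^\infty$ in terms of $\sigma,\xi'$, and let $\sigma^i\xi'^{\,a}$ be its monomial of highest degree in $\sigma$. Then $(i,a)$ determines $P$. This is clear for $k=4$. For $k=6$, the first three families give each $i\le3(D-a)$ once. The last two give $i=3(D-a)+2c$ and $i=3(D-a)+2c-1$, where $c\ge1$ is the exponent of $\Phi_6$. Hence these $P^\infty$ are linearly independent for each $D$, and both assertions follow.
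\end{proof}

Let $J$ be a cell of length $\delta$, and let $\sigma_0\in J$. Put
\[
 (s_0,\dots,s_k)=\begin{cases}(1,\ R,\ R\delta,\ R\delta^2,\ X/R^2)&\text{if }k=4,\\
 (1,\ R,\ R\delta,\ R\delta^2,\ R\delta^3,\ X/R,\ \delta X/R)&\text{if }k=6.\end{cases}
\]
From \eqref{eq:expand}, with $\sigma-\sigma_0$ in place of $\sigma$, we obtain
\begin{equation}\label{eq:sizes}
 \|\Phi_j(t-\sigma_0,x,y)\|_J\ll s_j\qquad(0\le j\le k).
\end{equation}
Let $\Lambda(D)=V(D)\cap\mz[t,x,y]$. We measure its covolume with the root mean square norm on the box, which is comparable to $\|\cdot\|_J$.

\begin{mylemma}\label{lem:covol}
With $H=gD^4/24$, the covolume of $\Lambda(D)$ is $\ll (X^{1/2}|J|)^{\kappa H}R^{O(D^3)}$. The constant in the exponent is absolute.
\end{mylemma}
\begin{proof}
The translation $t\mapsto t-\sigma_0$ acts unipotently on $V(D)\otimes\mathbb R$. So the covolume is at most the product of the norms of the translated standard monomials. In each family, the exponents of each of the four free variables add up to $D^4/24+O(D^3)$. By \eqref{eq:sizes} the product is $\ll Q^{D^4/24}R^{O(D^3)}$, where for $k=4$
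\[
 Q=(s_1s_3s_4)^2=(X^{1/2}\delta)^4,
\]
and for $k=6$, using $\delta\le\delta_6$,
\[
 Q=(s_1s_4s_5)^3(s_4s_5s_6)^2=RX^7\delta^{17}\ll (X^{1/2}\delta)^{15}.\qedhere
\]
\end{proof}

The shortest cells have the length used by Elkies \cite{Elkies}.

\begin{mylemma}\label{lem:leaf}
If $|J|=\delta_*$, then the points of $\cS_0$ with $\sigma\in J$ lie on a curve of bounded degree.
\end{mylemma}
\begin{proof}
Let $a_j$ be the difference of the values of $\Phi_j$ at two such points. The integer $4a_1a_3-3a_2^2$ is unchanged when both points are translated by $t\mapsto t-\sigma_0$. By \eqref{eq:sizes} it is $O(R^2\delta_*^2)$, so it vanishes. The vectors $(a_1,a_2,a_3)$ therefore span a totally isotropic subspace for a nondegenerate ternary form. Hence the values of $(\Phi_1,\Phi_2,\Phi_3)$ are collinear.
\end{proof}

\subsection{Lower bounds for the norm}
Let $P\in V(1)$ and $f(\sigma)=P(\sigma,0,0)$. Then $P=\sum_j\lambda_j\Phi_j(t-\sigma_0,x,y)$ with $\lambda_j=f^{(j)}(\sigma_0)/j!$. By \eqref{eq:expand}, each $\lambda_j$ is a fixed multiple of a coefficient of $P$: use $1$ for $j=0$ and $\tau(\sigma-\sigma_0)^{j-1}$ for $j\ge1$, or alternatively $\eta\tau$, $\eta\tau^2$, $\eta\tau^2(\sigma-\sigma_0)$ for $j=4,5,6$. Therefore
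\begin{equation}\label{eq:linear}
 \|P\|_J\asymp\max_j s_j|f^{(j)}(\sigma_0)|\qquad\text{for every }\sigma_0\in J.
\end{equation}

\begin{mylemma}\label{lem:slope}
Let $k,\kappa$ be attached to the cell $J$, and let $0\ne P\in V_k(1)$. Then, summing over all cells $J'\subseteq J$,
\[
 \sum_{J'}|J'|\,\|P\|_{J'}^{-1/\kappa}\lesssim |J|\,\|P\|_J^{-1/\kappa}.
\]
\end{mylemma}
\begin{proof}
Split $J$ into boundedly many intervals, on each of which the maximum in \eqref{eq:linear} is attained by one index $j$. There is an index $i$ with $0\le j-i\le\kappa$ such that $s_j=s_i\delta^{j-i}$ and the formula for $s_i$ does not involve $\delta$. The proof of \eqref{eq:linear} gives $\|P\|_{J'}\gg s_i|f^{(i)}(\sigma_0)|$ for all $\sigma_0\in J'$.

On our interval, the $(j-i)$th derivative of $s_if^{(i)}$ is $\gg\delta^{i-j}\|P\|_J$ in absolute value. So for $0<\lambda\le1$ the set where $s_i|f^{(i)}|\ll\lambda\|P\|_J$ has measure $\ll\lambda^{1/\kappa}\delta$. Hence the cells $J'$ of a given length with $\|P\|_{J'}\le\lambda\|P\|_J$ have total length $\ll\lambda^{1/\kappa}\delta$. Only $O(\log R)$ dyadic values of $\lambda$ can occur, and we sum over them.
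\end{proof}

Let $\omega=\omega(J)$ be the minimum of $\sup_{\sigma\in J}|v\sigma-u|$ over integer pairs $(u,v)\ne(0,0)$. In this norm the lattice $\mz+\mz\sigma$ has covolume $\asymp\delta$. So it has a reduced basis $\ell_1,\ell_2$ with norms $\omega\ll\delta^{1/2}$ and $\asymp\delta/\omega$. The products $\ell_1^i\ell_2^{j-i}$ form a nearly orthogonal basis of the integer polynomials of degree at most $j$. Thus
\begin{equation}\label{eq:poly}
 \sup_J|f|\gg\omega^j\qquad\text{if }0\ne f\in\mz[\sigma],\ \deg f\le j.
\end{equation}
If $\omega(J)\le\lambda<1$, then $v\sigma$ is within $\lambda$ of an integer throughout $J$, for some $1\le v\le2\lambda/\delta$. Such cells have total length $\ll\lambda^2/\delta$, and so
\begin{equation}\label{eq:moment}
 \sum_{|J|=\delta}\delta\,\omega(J)^{-a}\ll\delta^{-a/2}\qquad\text{for fixed }0\le a<2.
\end{equation}

\begin{mylemma}\label{lem:lower}
Let $P\in\mz[t,x,y]$ have bounded degree, and let $J$ be a cell.
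\begin{enumerate}
\item If $d_4(P)=1$, then $\|P\|_J\gg R\omega^3$.
\item If $d_6(P)=d\ge1$, then $\|P\|_J\gg\min(X/R,\,R\omega^5)^d$.
\item If $|J|=\delta_6$, then $V_6(1)$ has a basis of integer polynomials, including $1$, with norms $\ll R(\delta_6/\omega)^5$.
\end{enumerate}
\end{mylemma}
\begin{proof}
(1) The coefficient of $\tau\eta^0$ in $P$ is $f'(\sigma)$, and we apply \eqref{eq:poly}.

(2) Let $\xi^c$ be the largest power of $\xi$ dividing $P^\infty$, and let $F\in\mz[\sigma]$ be its coefficient. Then $c\le d$, and we claim that $\deg F\le5(d-c)$. Give $\sigma,\xi$ the weights $1,4$, so that $\Phi_j^\infty$ has weight $j-1$ by \eqref{eq:leading}. The component of $P^\infty$ of weight $a=\deg F+4c$ is nonzero. If $a\le4d$, the claim is clear. Otherwise this component, being a combination of products of $d$ of the $\Phi_j^\infty$, is divisible by $(\Phi_6^\infty)^{a-4d}$. It is also divisible by $\xi^c$, so $5(a-4d)+4c\le a$, which is the claim.

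The coefficient of $\tau^{d+c}\eta^c$ in $P$ is $F(\sigma)$. So \eqref{eq:poly} gives $\|P\|_J\gg(X/R)^c(R\omega^5)^{d-c}$.

(3) Here $s_j\asymp R\delta_6^{j-1}$ for $j\ge1$. Apply \eqref{eq:linear} to polynomials $f\in\mz[\sigma]$ with $f'=60\ell_1^i\ell_2^{5-i}$ and $|f(\sigma_0)|\le1$. Note that $R(\delta_6/\omega)^5\gg R\delta_6^{5/2}\gg1$ by \eqref{eq:range}.
\end{proof}

\subsection{Lines and parabolas}
For an irreducible curve $\Gamma\subset\ma^3$, let $\deg_k\Gamma$ be the degree of its image under the embedding $(\Phi_1,\dots,\Phi_k)$. By \eqref{eq:relations}, $\deg_4\Gamma=1$ implies $\deg_6\Gamma\le2$.

\begin{mylemma}\label{lem:conics}
There is a set $\cS\subseteq\cS_0$ with $|\cS_0\setminus\cS|\lesssim X/R$, such that each irreducible curve $\Gamma$ with $\deg_6\Gamma\le2$ contains $O(R^\eps)$ points of $\cS$.
\end{mylemma}
\begin{proof}
Suppose that $\deg_6\Gamma\le2$ and that $\Gamma$ contains more than $R^\eps$ points of $\cS_0$. Its image is then defined over $\mq$ by equations of height $R^{O(1)}$. An ellipse or hyperbola of this height has $O(R^\eps)$ integer points of size $R^{O(1)}$ \cite[Theorem 3]{HB1}. We form $\cS$ by deleting the points on every such $\Gamma$ whose image is a line or a parabola.

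Let $n(\Gamma)$ be the number of integer points $(t,x,y)\in\Gamma$ for which $(x,y)$ is a solution. Shifting $t$ by an integer does not change these solutions. So it suffices to show that $\sum n(\Gamma)\lesssim X/R$, where the curves are taken up to such shifts.

The integer points on a parabola correspond to the solutions of a quadratic congruence to a modulus $R^{O(1)}$. Modulo a prime power, these solutions form at most two arithmetic progressions. It follows, after a further bounded subdivision, that the integer points of $\Gamma$ fall into $O(R^{\eps/2})$ families. Each family is given by a one-to-one parametrization $t,x,y\in\mz[u]$ of $\Gamma$, with $u\in\mz$, in which every $\Phi_j$ has degree at most $2$. Choose a family containing $n\gg n(\Gamma)R^{-\eps/2}$ solutions. In particular $n$ is large.

Put $b=y^2-x^3$ and $W=3x'y-2xy'$, so that $yW=3x'b-xb'$. At least half of our $n$ values of $u$ are at distance $\gg n$ from all complex roots of $xb$. At these values $x'/x$ and $b'/b$ are $O(1/n)$, and hence
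\begin{equation}\label{eq:W}
 W(u)\ll X/(Rn).
\end{equation}

If $t$ is constant, the first and third relations in \eqref{eq:relations} force $\Phi_2$ to be constant. Then $x$ is constant and $n\le1$, which is false. So $\deg t$ is $1$ or $2$, and the first relation gives $\deg\Phi_2\le\deg t$. Choose $r\in\mq$, with denominator $q$, such that $\deg(\Phi_2-2rt)<\deg t$. Put $w=t-r$, and let $\alpha,\beta,\gamma$ be the values of $\Phi_2,\Phi_3,\Phi_4$ at $(w,x,y)$. For $u\in\mz$, the integer $qw$ is prime to $q$, and
\begin{equation}\label{eq:cong}
 q^2\alpha\equiv(qw)^2,\qquad \beta_0:=q^3\beta\equiv(qw)^3,\qquad \gamma_0:=q^4\gamma\equiv(qw)^4\pmod{q^2}.
\end{equation}
The first two relations say that $4w\beta=3\alpha^2+\gamma$ and $\deg(3w\gamma-2\alpha\beta)\le2$. Comparing degrees, we find that $\alpha,\beta$ are constant if $\deg t=1$, and that $\beta,\gamma$ are constant if $\deg t=2$. These two constants and $r \bmod 1$ determine $\Gamma$ up to a shift. From $x=w^2-\alpha$ and $2y=2w^3-3\alpha w+\beta$ we compute
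\begin{equation}\label{eq:Wformula}
 2W=6(\beta w-\alpha^2)w'+3(\alpha w-\beta)\alpha'.
\end{equation}

\emph{The case $\deg t=1$.} Suppose first that $\beta=0$. Then $q=1$ by \eqref{eq:cong}, and $\alpha$ is a nonzero integer since $b\ne0$. By \eqref{eq:W} we have $n\ll X/(R\alpha^2)$, and the sum over $\alpha$ is $O(X/R)$.

Now let $\beta\ne0$. The coefficient of $u$ in $\Phi_3(t,x,y)$ is $3r^2w'$, so $q^2\mid3w'$. The quadratic $x(u)$ has leading coefficient $w'^2$ and is $O(R^2)$ at $n$ integers, so $n|w'|\ll R$. In particular $q\ll R^{1/2}$. At a solution satisfying \eqref{eq:W}, put $z=w-\tau$. By \eqref{eq:expand} we have $\beta w-\alpha^2=2\eta w-\tau^2z^2$. Hence $z^2\ll X/(R^3n|w'|)$, and \eqref{eq:expand} gives
\[
 \alpha\ll\frac{(X/R)^{1/2}}{q},\qquad n|\beta_0|\ll\frac{qX}{R^2}.
\]
Given $q$ and $\beta_0$, \eqref{eq:cong} leaves $O(R^\eps)$ choices for $qw \bmod q^2$, and so for $r$ and $\alpha$ modulo $1$. Summing over $\beta_0$ and $q$, the total is
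\[
 \lesssim\sum_{q\ll R^{1/2}}\frac{qX}{R^2}\Big(1+\frac{(X/R)^{1/2}}q\Big)\ll\frac XR .
\]

\emph{The case $\deg t=2$.} Let $t_2$ be the leading coefficient of $t$. Since the parametrization is one-to-one, $\alpha'\ne0$. From $4w\beta=3\alpha^2+\gamma$ and \eqref{eq:Wformula} we get $\beta\neq0$ and
\begin{equation}\label{eq:parabola}
 2\beta w'=3\alpha\alpha',\quad 4\beta t_2=3\alpha'^2,\quad \gamma t_2=\beta(4t_2w-w'^2),\quad W=\gamma w'-\tfrac32\beta\alpha'.
\end{equation}
If $\gamma=0$, then $q=1$ and $n\ll X/(R|\beta|)$, and the sum over $\beta$ is $\lesssim X/R$.

If $\gamma\ne0$, put $m=12\gamma t_2$. As $W$ is linear and satisfies \eqref{eq:W} at $\gg n$ integers, we have $n^2|m|\ll X/R$. We claim that $m$ is an integer divisible by each of $q,\beta_0,\gamma_0$. (Related congruences appear in \cite[Lemma 2.1]{CK}.) Eliminating $x'$ from $\beta'=\gamma'=0$ gives
\[
 (w^4+6xw^2-4yw-3x^2)w'=2\alpha y'.
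\]
On multiplying by $q^4$ we see that $q^2\mid w'(u)$. By the first identity in \eqref{eq:parabola}, $3\alpha'/q$ is integral at the primes dividing $q$. By the second, $q^5\mid12t_2$. Thus $m$ is an integer multiple of $q\gamma_0$. The third identity gives $\beta_0\mid q^4m$, and so $\beta_0\mid m$. This proves the claim.

Each $m$ therefore arises from $O(R^\eps)$ curves up to shifts. The total is
\[
 \lesssim\sum_{0<|m|\ll X/R}\Big(\frac{X}{R|m|}\Big)^{1/2}\ll \frac XR.\qedhere
\]
\end{proof}

As $X/R\le X^{1/2}$, it remains to bound $|\cS|$. Let $\cS(J)$ be the set of points of $\cS$ with $\sigma\in J$.

\subsection{Curves with many points}
Varieties are taken over $\overline\mq$, and the degree of a variety is the sum of the degrees of its components. If an irreducible variety of bounded degree is not defined over $\mq$, its rational points lie in its intersection with a conjugate. That is a proper subvariety of bounded degree, so we need only treat varieties defined over $\mq$.

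We first recall the local part of Heath-Brown's method \cite{HB2}. Let $Z\subset\ma^3$ be irreducible of dimension $j=1$ or $2$, and let $q>1$ be a power of a prime $p$. A \emph{regular class modulo $q$} is a set of integer points of $Z$, all congruent modulo $q$, at which some $3-j$ integer polynomials vanishing on $Z$ have a maximal Jacobian minor prime to $p$. On such a set, every integer polynomial is given by a power series over $\mz_p$ in $j$ variables that are divisible by $q$. Hence the determinant of the values of $r$ integer polynomials at $r$ points of the class is divisible by $q^\nu$, where
\begin{equation}\label{eq:nu}
 \nu=\tfrac12r(r-1)\quad(j=1),\qquad \nu=\tfrac13(2r)^{3/2}+O(r)\quad(j=2).
\end{equation}

\begin{mylemma}\label{lem:classes}
Let $Z$ be as above, of bounded degree. Let $\cT\subseteq\cS\cap Z$ and $\Pi\ge R^\eps$. Apart from points on a proper subvariety of bounded degree, $\cT$ is a union of boundedly many parts with the following property. For some prime $p\in[\Pi,2\Pi]$ and each $i\ge1$, the part consists of $O(p^{ij})$ regular classes modulo $p^i$. Any one given prime can be avoided.
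\end{mylemma}
\begin{proof}
We may assume that every polynomial of degree at most $\deg Z$ vanishing on $\cT$ vanishes on $Z$. By Cramer's rule these polynomials have an integer basis of height $R^{O(1)}$. Some $3-j$ of the basis elements have a maximal Jacobian minor that does not vanish identically on $Z$. Discard its zeros. At each remaining point the minor has boundedly many prime factors exceeding $R^\eps$, so a bounded list of primes suffices. The number of classes is bounded using B\'ezout's theorem and Hensel's lemma.
\end{proof}

The next proposition is the main step. The filtration by powers of $P$ in its proof is a device familiar from Diophantine approximation, as in \cite{CZ}.

\begin{myprop}\label{prop:rich}
Let $J$ be a cell, $\Delta\ge1$, and $B_0=R^{3\eps}X^{1/2}|J|$. Consider either of the following situations.
\begin{enumerate}
\item[(a)] $Z=\ma^3$, $\cT=\cS(J)$ and $B=B_0$.
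\item[(b)] $Z$ is the surface $P=0$, where $P\in\mz[t,x,y]$ is primitive, absolutely irreducible and of degree at most $\Delta$. The set $\cT\subseteq\cS(J)\cap Z$ is a regular class modulo $q\le R^5$, or it is arbitrary and $q=1$. With $d=d(P)$ and $\theta=\min(1,\|P\|_J)$,
\[
 B=B_0\,\theta^{-1/(\kappa d)}q^{-2\sqrt{gd}/\kappa}.
\]
\end{enumerate}
Then there is a proper subvariety $G\subset Z$ of bounded degree such that every irreducible curve in $\ma^3$ of degree at most $\Delta$ contains fewer than $B$ points of $\cT\setminus G$.
\end{myprop}
\begin{proof}
Let $D$ be large in terms of $\Delta$ and $\eps$. In this proof, the implied constants in exponents do not depend on $D$. We may assume $B\le|\cS|$, so that $B$ and $\theta$ are both $R^{O(1)}$ from above and below. In case (a), omit all factors involving $q$ or $\theta$.

Suppose first that $B\ge R^{2\eps}$. Let $C_1,C_2,\dots$ be the irreducible curves of degree at most $\Delta$ with at least $B$ points of $\cT$. By B\'ezout's theorem they are finite in number, defined over $\mq$, and contained in $Z$. By Lemma \ref{lem:conics}, $\deg_kC_i\ge\kappa$. It suffices to find an element of $V(D)$ that vanishes on every $C_i$ but not on $Z$. Assume that there is none.

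Let $m\le D$. Let $h_Z(m)$ be the dimension of $V(m)|_Z$, and put $H_Z(m)=\sum_{a<m}h_Z(a)$. Consider the elements of $V(m)$ that vanish on $C_1,\dots,C_{i-1}$, and let $r_i(m)$ be the dimension of the space of their restrictions to $C_i$. Our assumption gives $\sum_ir_i(m)=h_Z(m)$.

By Lemma \ref{lem:classes}, $\cT\cap C_i$ contains a regular class of $\gg R^\eps$ points modulo a prime $p_i\asymp BR^{-\eps}$ with $p_i\nmid q$. An element of $V(D)$ vanishing on this class vanishes on $C_i$. Take a basis of $\Lambda(m)|_Z$ adapted to the successive vanishing conditions, and evaluate it at $r_i(m)$ points of the $i$th class, for each $i$. The matrix is block triangular, and we can choose the points so that its determinant $\mathcal D(m)$ is nonzero. By \eqref{eq:nu}, this integer is divisible by $\prod_ip_i^{r_i(m)(r_i(m)-1)/2}$.

We now bound these exponents from below. Since $\deg_kC_i\ge\kappa$ and $\kappa\le3$, we have $\dim V(a)|_{C_i}\ge\kappa a$, as one sees by a generic projection to the plane. Also, the products of two nonzero spaces of functions on $C_i$, of dimensions $r$ and $r'$, span a space of dimension at least $r+r'-1$. This follows by considering orders of vanishing at a smooth point. So if $a<m$ and $r_i(a)>0$, then
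\[
 r_i(a)\le r_i(m)+1-\kappa(m-a).
\]
Hence $\kappa\sum_{a<m}r_i(a)\le r_i(m)(r_i(m)+1)/2$, and summing over $i$ gives
\[
 \sum_i\tfrac12r_i(m)(r_i(m)-1)\ge\kappa H_Z(m)-h_Z(m).
\]

In case (b), Lemma \ref{lem:basis} gives $h_Z(m)=h(m)-h(m-d)=\frac12gdm^2+O(m+1)$. So by \eqref{eq:nu}, $\mathcal D(m)$ is also divisible by $q^\nu$ with $\nu=2\sqrt{gd}\,H_Z(m)+O(h_Z(m))$. In both cases we conclude that
\begin{equation}\label{eq:det}
 |\mathcal D(m)|\gg\big(q^{2\sqrt{gd}}(BR^{-2\eps})^\kappa\big)^{H_Z(m)}R^{-O(h_Z(m))}.
\end{equation}

If $B<R^{2\eps}$, we look instead for an element of $V(D)$ that vanishes on all of $\cT$ but not on $Z$. If there is none, then a basis of $\Lambda(m)|_Z$ has a nonzero determinant $\mathcal D(m)$ at some points of $\cT$. Then \eqref{eq:det} holds again, because $BR^{-2\eps}<1$.

It remains to derive a contradiction from \eqref{eq:det}. Evaluation at a point of $\cS(J)$ has norm at most $1$ with respect to $\|\cdot\|_J$. So in case (a) the covolume of $\Lambda(D)$ is $\gg|\mathcal D(D)|$, and $H_Z(D)=H+O(D^3)$.

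In case (b), filter $\Lambda(D)$ by the saturated sublattices $P^j\Lambda(D-jd)$. The successive quotients are isomorphic to $\Lambda(D-jd)|_Z$. The map sending $P^jQ$ to the value of $Q$ at a point of $\cT$ is defined on the $j$th quotient, and has norm $\ll\theta^{-j}$. The covolume of $\Lambda(D)$ is the product of the covolumes of the quotients, so it is
\[
 \gg\prod_{j\ge0}\theta^{\,jh_Z(D-jd)}|\mathcal D(D-jd)|.
\]
Here
\[
 \sum_jH_Z(D-jd)=\sum_{a<D}h(a)=H+O(D^3),\qquad
 \sum_jjh_Z(D-jd)=\sum_{j\ge1}h(D-jd)=\frac Hd+O(D^3).
\]
In both cases, therefore, the covolume is
\[
 \gg\big(\theta^{1/d}q^{2\sqrt{gd}}(BR^{-2\eps})^\kappa\big)^HR^{-O(D^3)}=(R^\eps X^{1/2}|J|)^{\kappa H}R^{-O(D^3)}.
\]
For $D$ large enough this contradicts Lemma \ref{lem:covol}.
\end{proof}

\subsection{Surfaces}
Let $Z$ be $\ma^3$ or an irreducible surface of bounded degree. We call a finite set $\cU\subset Z$ \emph{$B$-sparse in $Z$} if the following holds for every $\Delta$: there is a proper subvariety $G\subset Z$ of degree $O_\Delta(1)$ such that each proper subvariety of $Z$ of degree at most $\Delta$ contains $O_\Delta(B)$ points of $\cU\setminus G$. As always, the constants must be uniform over the sets considered. Proposition \ref{prop:rich}(b) shows that $\cT$ is $B$-sparse in the surface $Z$.

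\begin{mylemma}\label{lem:tree}
Let a finite set $\cT\subset Z$ be subdivided in boundedly many steps, each step dividing each piece into $\lesssim1$ pieces. Suppose that each final piece lies on a proper subvariety of bounded degree. Suppose that every other piece $\cU$, including $\cT$, is $B(\cU)$-sparse in $Z$. Then all but $\lesssim\sum_\cU B(\cU)$ points of $\cT$ lie on a proper subvariety of bounded degree.
\end{mylemma}
\begin{proof}
We work backwards from the final pieces. Suppose that, after discarding some points, each of the pieces into which $\cU$ is divided lies on a proper subvariety of degree at most $\Delta$. Take $G$ for $\cU$ and this $\Delta$. After discarding $\lesssim B(\cU)$ more points, $\cU$ lies on $G$. As the number of steps is bounded, the degrees stay bounded.
\end{proof}

For a cell $J$, define
\[
 \mu(J)=X^{1/2}\Big(|J|+\sum_{I\subseteq J,\ |I|=\delta_4}\delta_4\,(R\,\omega(I)^3)^{-1/2}\Big),
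\]
where $I$ runs over cells. The sum of $\mu(J')$ over all cells $J'\subseteq J$ is $O(\mu(J))$.

\begin{myprop}\label{prop:surface}
Let $J$, $P$, $Z$ and $d$ be as in Proposition \ref{prop:rich}(b). Then all but
\[
 \lesssim\mu(J)+X^{1/2}|J|\,\|P\|_J^{-1/(\kappa d)}
\]
points of $\cS(J)\cap Z$ lie on a curve of bounded degree.
\end{myprop}
\begin{proof}
Suppose that $d\ge2$. Then $gd\ge\kappa^2$. Apply Lemma \ref{lem:classes} with $\Pi=R^\eps$, and subdivide each part into classes modulo $q=p,p^2,\dots$. We stop once $q>R^4$, when the classes are single points. There are $O(q^2)$ classes modulo $q$. By Proposition \ref{prop:rich}(b), each is $B_0\theta^{-1/(\kappa d)}q^{-2}$-sparse in $Z$. Lemma \ref{lem:tree} gives the result.

Suppose that $d=1$. We subdivide according to the cells $J'\subseteq J$, and Lemma \ref{lem:leaf} applies to the final pieces. Let $k',\kappa'$ be attached to $J'$, and put $d'=d_{k'}(P)$. By Proposition \ref{prop:rich}(b) with $q=1$ and Lemma \ref{lem:tree}, the number of exceptional points is
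\[
 \lesssim X^{1/2}\sum_{J'\subseteq J}|J'|\big(1+\|P\|_{J'}^{-1/(\kappa'd')}\big).
\]
Lemma \ref{lem:slope} handles the terms with $\kappa'd'\ge\kappa$. The other terms have $k=6$, $k'=4$ and $d_4(P)=1$. For these, apply Lemma \ref{lem:slope} to each cell $I\subseteq J$ of length $\delta_4$, and then use Lemma \ref{lem:lower}(1). Their contribution is $\lesssim\mu(J)$.
\end{proof}

\subsection{Completion of the proof}
We claim that for every cell $J$, the set $\cS(J)$ is $B$-sparse in $\ma^3$ for some $B\lesssim\mu(J)$. Fix $\Delta$. If a nonzero integer polynomial $P$ of degree at most $\Delta$ has $\|P\|_J<1$, then it vanishes on $\cS(J)$, and we take $G$ to be its zero set. Otherwise, by Proposition \ref{prop:surface}, all but $\lesssim\mu(J)$ of the points of $\cS(J)$ on any proper subvariety of degree at most $\Delta$ lie on a curve of bounded degree $\Delta'$. Now take $G$ from Proposition \ref{prop:rich}(a), applied with $\Delta'$. This proves the claim.

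Let $|J|=\delta_6$. By the claim and Lemmas \ref{lem:leaf} and \ref{lem:tree}, all but $\lesssim\mu(J)$ points of $\cS(J)$ lie on a surface of bounded degree. We apply Proposition \ref{prop:surface} and Lemma \ref{lem:lower}(2) to its components. This leaves boundedly many irreducible curves of bounded degree.

The curves with $\deg_6\le2$ contain $O(R^\eps)$ points of $\cS$. For the others we use Pila's theorem \cite{Pila}: an irreducible affine curve of degree $e$ has $O(L^{1/e+\eps})$ integer points with coordinates at most $L$ in absolute value. We apply it in the coordinates given by Lemma \ref{lem:lower}(3). Altogether,
\[
 |\cS(J)|\lesssim\mu(J)+X^{1/2}\delta_6\big((R/X)^{1/3}+(R\omega^5)^{-1/3}\big)+R^{1/3}(\delta_6/\omega)^{5/3}.
\]
We sum over $J$ using \eqref{eq:moment}, with $a=3/2$ and $a=5/3$. Since $R\delta_4^{3/2}\asymp(X/R)^{1/2}$ and $R\delta_6^{5/2}\gg1$, the result is
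\[
 |\cS|\lesssim X^{1/2}+X^{1/4}R^{1/4}+X^{1/6}R^{1/3}+X^{-1/24}R^{5/12}.
\]
The second term is a weighted geometric mean of the first and third. The fourth is at most the third, by \eqref{eq:range}. This proves \eqref{eq:goal}, and hence Theorem \ref{thm:main}.

\section{Proofs of Theorems \ref{thm:smooth} and \ref{thm:count}}
\subsection{The smoothed count}
For $X\ge M$ the second main term is $O(X^{1/2})$, and the formula is \cite[Theorem 1.2]{Young}. For $X<M$ the first main term is $O(X^{1/2})$. The points $(j^2,j^3)$ contribute the second main term, with error $O(1)$. All other points have $y\asymp N$ and $0<|y^2-x^3|\ll X$, so they contribute $O(X^{1/2+\eps})$ by Theorem \ref{thm:main}.

For the last assertion take $X=M$. The points $(x,y)=(j^2+2,j^3+3j)$ have $y-x^{3/2}\sim-3/(2j)$. Let $w_1$ and $w_2$ be nonnegative bumps of height $1$ and small fixed width $\lambda$, centred at $1$ and $-3/2$. These points contribute $\gg\lambda X^{1/2}$, while the main terms are $O(\lambda^2X^{1/2})$.

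\subsection{The sharp count}
Fix $q$ and a residue class $(x_0,y_0)$ modulo $q$. We show that the count in \eqref{eq:points}, restricted to this class, is
\begin{equation}\label{eq:class}
 q^{-2}A_\pm X^{5/6}+O(E).
\end{equation}
By Theorem \ref{thm:main} the points with $X<x\le U$ contribute $O(E)$, so we may take $U=X$, with $X$ large. What remains is to remove the smoothing from Young's argument in \cite[Section 2]{Young}.

For each $x$, the number of $y$ is $q^{-1}$ times the length of a vertical slice of the region, plus a bounded remainder. The lengths have total variation $O(X^{1/2})$, and the part of the region with $x>X$ has area $O(X^{1/2})$. So the lengths give the main term in \eqref{eq:class}. The remainders with $x\le X^{1/2}$ contribute $O(X^{1/2})$.

Consider the remainders with $M<x\le2M$, where $X^{1/2}\le M\le X$. Put $L=M/X^{1/2}$ and $Y=M^{3/2}/X$, so that $Y\le L\le M^{1/2}$. Let $S_l$ be the supremum of
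\[
 \Big|\sum_{x\in I,\ x\equiv x_0\,(q)}e\Big(\frac lq\sqrt{x^3+c}\Big)\Big|
\]
over intervals $I\subseteq[M,2M]$ and real $|c|\le X$. Each remainder is a sum of differences of the sawtooth function at the two ends of an interval, which correspond to $c=0$ and $c=\mp X$. By Vaaler's theorem \cite[Theorem A.6]{GK}, the sawtooth function is a trigonometric polynomial of degree at most $L$ with coefficients $O(1/|l|)$, up to an error majorized by one with coefficients $O(1/L)$. Differentiating in $c$ and summing by parts shows that the sums for the two values of $c$ differ by $O(\min(1,l/Y)S_l)$. So these remainders contribute
\begin{equation}\label{eq:vaaler}
 \ll X^{1/2}+\sum_{l\le L}\frac{S_l}{\max(l,Y)}.
\end{equation}

Van der Corput's $B$-process \cite[Lemma 3.6]{GK} transforms the sum over $x$, with an error $O(M^{1/4}\log X)$, into a sum over an interval of integers $n\asymp lM^{1/2}$. The weights are monotonic and $\ll M^{1/4}l^{-1/2}$, and the phase is
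\[
 \frac18+\frac{nx_0}q-\frac{4n^3}{27ql^2}F\Big(\frac{cl^6}{n^6}\Big).
\]
Here $F$ is a fixed function, analytic near $0$, with $F(0)=1$ and $F'(0)\ne0$. Following Young, write $n=n_0+3qln_1$ with $0\le n_0<3ql$. Up to a constant and modulo $1$, the phase is $4n_0^2n_1/(3l)+\phi(n_1)$, where $\phi'$ is monotonic and $\phi'\ll lX/M^2\le1/l$.

Let $a$ be a residue of $4n_0^2$ modulo $3l$ of least absolute value. The sum over any interval of $n_1$ is $\ll M^{1/2}/(1+|a|)$. This is trivial for bounded $a$, and otherwise follows from the Kusmin--Landau inequality. Thus
\[
 S_l\ll M^{1/4}\log X+M^{3/4}l^{-1/2}\rho(l),\qquad \rho(l)=\sum_{n_0}\frac1{1+|a|}.
\]
For each $a$, the divisor bound shows that there are $O(K^{1+\eps})$ pairs $(n_0,l)$ with $l\le K$. Hence $\sum_{l\le K}\rho(l)\ll K^{1+\eps}$. It follows that \eqref{eq:vaaler} is
\[
 \ll X^\eps(X^{1/2}+M^{3/4}Y^{-1/2})\ll X^{1/2+\eps}.
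\]
This proves \eqref{eq:class}, and \eqref{eq:points} is the case $q=1$.

We pass to elliptic curves as in \cite[Section 4]{CK}. By Kraus's criterion \cite{Kraus}, the invariants $(c_4,c_6)$ of integral Weierstrass models are the pairs with $c_4^3\neq c_6^2$ in a fixed union of residue classes, of density $1/3456$. Each such pair is uniquely of the form $(d^4c_4',d^6c_6')$, where $d\ge1$ and $(c_4',c_6')$ belongs to a minimal model. Note that $1728^{5/6}/3456=1/(4\sqrt3)$.

M\"obius inversion over $d\le X^{1/12}$ now gives \eqref{eq:curves} for $U\ge1728X$. Indeed, the error term in \eqref{eq:class} for the parameters $(1728X/d^{12},U/d^4)$ is $O(Ed^{-8/3})$. The curves with $X\le c_4\le1728X$ number $O(X^{1/2+\eps})$, which covers the remaining $U$. Under Hall's conjecture we may take $U\asymp X^{2+\eps}$.

\section{Speculation on improvements of Theorem \ref{thm:main}}
We expect that $T^*(N,X)\ll(1+XM/N)N^\eps$, and Theorem \ref{thm:main} falls short of this in two ways.

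First, for $X^{3/2}<N\le X^3$ our argument allows about one solution in each interval of length $X^{-1/2}$. The expected bound requires showing that most of these intervals contain none. The example in Theorem \ref{thm:smooth} has $N=X^{3/2}$, so it does not exclude such an improvement for larger $N$.

Second, we have not removed the term $(XM)^{1/6}$, which dominates for $N>X^3$. It arises because the lower bound in Lemma \ref{lem:lower}(2) drops below $1$ when $R>X$. The icosahedral Klein form, of degree $12$, may extend the range of the exponent $1/2$. To use it one would need an analogue of Lemma \ref{lem:conics} for curves of higher degree, which we have not proved.

\end{document}
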